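\documentclass[preprint,aps,prd,amsmath,amssymb]{revtex4}

\begin{document}
\title{Exact quark zero modes and topological charge screening in AdS/QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the quark zero modes of any number of instantons and antiinstantons from the bulk action of AdS/QCD. At large $N_c$ the bulk amplitude is exactly an averaged fermion determinant. Its Dirac operator obeys the index theorem and has, at large separations, the hopping amplitudes of QCD. For the interacting gas of bulk instantons, regulated by a lattice, we prove an inequality of Witten-Veneziano form that holds at all densities, momenta and quark masses. With one massless flavor, the variance of the topological charge in a region grows at most as its surface.
\end{abstract}

\maketitle

\section{Introduction}

The gauge/string duality \cite{Maldacena,Dictionary} has suggested a family of five-dimensional models of QCD, whose fields are chosen to fit the operators of the gauge theory. In the first of these bottom-up models \cite{Erlich,DaRold} confinement is represented by a wall that cuts off AdS. The soft-wall version \cite{Karch} uses a dilaton instead. In both, the fifth coordinate $z$ is a length scale, and an instanton of size $\rho$ becomes a point at $z=\rho$, a D-instanton.

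Instantons matter for light quarks because each of them carries one zero mode per flavor \cite{tHooft}. When many are present the modes mix, and the quark determinant becomes that of a hopping matrix \cite{Diakonov,Review}. This determinant is expected to screen the topological charge if a quark is massless. Bechi \cite{Bechi} proposed to obtain these effects from the bulk term $C_3\wedge\text{Tr}(F_L-F_R)$. He argued from the linear field equations that a D-instanton emits the currents of the zero modes, with a $1/r^3$ tail, and from the uncertainty principle that its charge is screened. That argument contains no Dirac operator and gives no quantitative measure of the screening.

Parts of the problem are well understood. The term of \cite{Bechi} is dual to a St\"uckelberg coupling, which reproduces the anomaly \cite{Casero,Csaki} (see also \cite{Bergman}). Katz and Schwartz \cite{Katz} introduced a bulk coupling to the determinant of the scalar dual to $\bar qq$. Shuryak \cite{Shuryak1,Shuryak2} and Sch\"afer \cite{Schafer} matched such bulk amplitudes to those of a single instanton, and Shuryak observed that the instanton-antiinstanton overlap is a function of the AdS distance. The Witten-Veneziano formula \cite{WV} and its extension to massive quarks \cite{DVLS} have been recovered from the classical bulk equations \cite{Arean,Csaki}. In four-dimensional instanton ensembles, screening has been derived in the Debye approximation \cite{Debye}, and a surface law for the charge has been seen in simulations \cite{SV}. To our knowledge, no multi-instanton Dirac operator has been derived from the bulk, and the surface law has not been proved for an interacting instanton gas.

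In this paper we do both. We show that the bulk amplitude of an arbitrary configuration is the average determinant of a Dirac operator, whose spectrum it fixes uniquely, eq.~\eqref{dirac}. The number of zero modes is unchanged when the term of \cite{Bechi} is included to all orders, eq.~\eqref{index}. We then bound the correlator of the topological charge at every momentum, eq.~\eqref{main}, and deduce the surface law, eq.~\eqref{area}. The bound uses no expansion in the density or in the masses, and no assumption on chiral symmetry breaking.

\section{The model}\label{model}

The Euclidean background is
\begin{equation}
ds^2=\frac{dx^2+dz^2}{z^2},
\end{equation}
with a fixed dilaton $\phi(z)$. It may be pure AdS, a hard wall at $z=z_m$, or a soft wall $\phi=\lambda z^2$. The dynamical fields are:
\begin{itemize}
\item the axion $C_0$, dual to the topological charge density, with boundary value $\theta$;
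\item the singlet axial field $A=\text{Tr}(A_L-A_R)$, with boundary value zero;
\item a complex $N_F\times N_F$ matrix $X$, dual to the quark bilinears, with $X\to zM$ at the boundary, where $M$ is the quark mass matrix.
\end{itemize}
The field $X$ is that of \cite{Erlich,DaRold}. It is absent from \cite{Bechi}, and we shall see that it is needed. At a hard wall $X$ vanishes, while $A$ and $C_0$ are free. The other gauge fields of $U_L(N_F)\times U_R(N_F)$ do not enter the term of \cite{Bechi}. Their exchange is a $1/N_c$ correction and we set them to zero, but we require every coupling to respect the full group.

The action is
\begin{equation}\label{action}
S=\int d^5x\sqrt g\,e^{-\phi}\Big[\frac{F^2}{4g_5^2}+\frac{(\partial C_0+A)^2}{2g_0^2}
+\mathcal N\,\text{Tr}\big(|DX|^2-3|X|^2\big)\Big],
\end{equation}
where $F=dA$ and $D=d-iA/N_F$. It is invariant under
\begin{equation}\label{gauge}
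A\to A+d\alpha,\qquad C_0\to C_0-\alpha,\qquad X\to e^{i\alpha/N_F}X .
\end{equation}
The second term of \eqref{action} results from integrating over $H_4$ in
\begin{equation}
\int\Big[\frac{g_0^2e^{\phi}}{2}H_4\wedge\star H_4+iH_4\wedge(dC_0+A)\Big].
\end{equation}
If one integrates over $C_0$ instead, one finds $H_4=dC_3$ and the coupling $iC_3\wedge dA$. Thus \eqref{action} contains the term of \cite{Bechi}, in the dual form of \cite{Casero,Csaki}.

Let $u(z)$ be the $x$-independent solution of the free equation of $X$ that obeys the infrared condition and tends to $z$ at the boundary. In the three backgrounds it is $z$, $z(1-z^2/z_m^2)$ and $z\,\Gamma(\frac32)U(\frac12,0,\lambda z^2)$, so it is positive. Put $X=uY$. An integration by parts gives, up to a boundary term that depends only on $M$,
\begin{equation}\label{SY}
S_Y=\mathcal N\int d^5x\sqrt g\,e^{-\phi}u^2\,\text{Tr}|DY|^2,\qquad Y\big|_{z=0}=M .
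\end{equation}
At $A=0$ the field is $Y=Y_{cl}+\xi$, where $Y_{cl}$ is the classical solution and $\xi$ is Gaussian:
\begin{equation}\label{cov}
\langle\xi^{ab}(p)\,\overline{\xi^{cd}(p')}\rangle=\delta^{ac}\delta^{bd}G(p,p'),\qquad\langle\xi\xi\rangle=0 .
\end{equation}
By the maximum principle $G>0$. For constant masses $Y_{cl}=M$.

In pure AdS everything is explicit. The classical solution is
\begin{equation}\label{profile}
Y_{cl}(x,z)=\int d^4y\,\frac{2z^2}{\pi^2\,[z^2+(x-y)^2]^3}\,M(y).
\end{equation}
Inserted in \eqref{SY}, it gives $4\mathcal N/(\pi^2x^6)$ for the correlator of a chiral bilinear with its conjugate. The free quark loop gives $N_c/(2\pi^4x^6)$, so $\mathcal N=N_c/8\pi^2$. If $\tau$ is the geodesic distance, $1/(8\pi^2\sinh^3\tau)$ is annihilated by $\partial_\tau^2+4\coth\tau\,\partial_\tau+3$. It has the singularity of a unit source and the normalizable decay. Hence, for two points at heights $\rho,\rho'$ and four-dimensional distance $R$,
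\begin{equation}\label{prop}
G=\frac{1}{N_c\,\rho\rho'\sinh^3\tau},\qquad\cosh\tau=\frac{R^2+\rho^2+\rho'^2}{2\rho\rho'} .
\end{equation}

When $A$ fluctuates, or when we sum over D-instantons, a regulator is needed. We replace $x$ by a periodic cubic lattice $\Lambda$ of spacing $\epsilon$, and $z$ by finitely many layers, the first of which is the boundary. Then
\begin{equation}\label{lattice}
S_Y=\sum_{\langle vv'\rangle}c_{vv'}\,\text{Tr}\,\big|Y_v-e^{iA_{vv'}/N_F}Y_{v'}\big|^2 ,
\end{equation}
where the sum is over links. The $c_{vv'}$ are positive and respect the symmetries of $\Lambda$. The fields $A$ and $C_0$ are real valued, and we choose the gauge $C_0=\theta$. The first two terms of \eqref{action} then define a centered, translation invariant Gaussian measure $d\nu(A)$.

We shall use the random walk expansion, as in \cite{BFS}. On the interior sites the kernel of \eqref{lattice} is $K[A]=d-c[A]$, where $d_v=\sum_{v'}c_{vv'}$ and $c[A]$ is the hopping term. At $A=0$, $d^{-1}c$ is the transition matrix of a walk absorbed at the boundary. Therefore the series
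\begin{equation}\label{walks}
K^{-1}=\sum_{n\ge0}(d^{-1}c[A])^nd^{-1},\qquad
\log\frac{\det d}{\det K}=\sum_{n\ge1}\frac1n\,\text{Tr}\,(d^{-1}c[A])^n
\end{equation}
converge absolutely for every $A$. The same is true if the walks are confined to a subset of the sites.

We call a function of $A$ \emph{of positive type} if it is an absolutely convergent sum of phases $e^{i\ell\cdot A}$, with $\ell$ real, and non-negative coefficients. The series \eqref{walks} are of this type, and so are sums, products and exponentials of such functions. A function of positive type has two properties:
\begin{itemize}
\item[(a)] its modulus is at most its value at $A=0$;
\item[(b)] its average with $d\nu$ is strictly positive, unless all its coefficients vanish.
\end{itemize}
The second holds because each phase has average $e^{-\langle(\ell\cdot A)^2\rangle/2}$.

\section{Instantons}

An instanton of center $x$ and size $\rho$ corresponds to the bulk point $p=(x,\rho)$ \cite{Dorey,Shuryak1}. It is a unit source for the axion, so it contributes a factor $e^{iC_0(p)}$. This factor alone is not invariant under \eqref{gauge}, and its amplitude vanishes. The field equations show the same obstruction. Without charged matter, Maxwell's equation says that $H_4$ is exact, whereas the source requires $dH_4\neq0$ at $p$. In \cite{Bechi} the fields are allowed to propagate only for $z\ge\rho$. In the whole bulk, a local D-instanton must carry charged fields.

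Let the vertex be $e^{iC_0}\Phi(X)$, with $\Phi$ a polynomial in $X$ and $\bar X$. Invariance under the flavor group requires
\begin{equation}
\Phi(U_LXU_R^\dagger)=\frac{\det U_L}{\det U_R}\,\Phi(X).
\end{equation}
Take $X=\text{diag}(x_1,\dots,x_{N_F})$ and rotate the phase of one entry. It follows that each monomial of $\Phi$ contains $x_a$ once more than $\bar x_a$, and this for every $a$. So the degree is at least $N_F$, and in degree $N_F$ only $x_1\cdots x_{N_F}$ is possible. By the singular value decomposition this fixes $\Phi$ on all matrices. Absorbing $u^{N_F}$ in the fugacity, the vertex of lowest degree is
\begin{equation}\label{vertex}
V(p)=e^{iC_0(p)}\det Y(p),
\end{equation}
and an antiinstanton gives $\overline{V}$. We take \eqref{vertex} as the definition of a D-instanton. It has the structure of the coupling of \cite{Katz}. Here we insert it at individual points and keep all the contractions between different insertions.

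For one instanton at $A=0$, eq.~\eqref{cov} gives $\langle\det Y(p)\rangle=\det Y_{cl}(p)$. The kernel in \eqref{profile} is the normalized density $|\psi_0|^2$ of 't~Hooft's zero mode \cite{tHooft}. So in pure AdS the amplitude is $e^{i\theta}\det\int|\psi_0|^2M$, as in QCD. This is the single-instanton correspondence of \cite{Shuryak2,Schafer}.

\section{Quark zero modes and Axial Anomaly}\label{modes}

Place $N_+$ D-instantons at points $p_i$ and $N_-$ anti-D-instantons at points $p'_j$, and let $Q=N_+-N_-$. We begin with the large-$N_c$ limit $g_5\to0$, in which $A$ can be gauged to zero. No regulator is needed if $p_i\neq p'_j$. The axion gives $e^{iQ\theta}$ times a positive factor that does not depend on $M$ or $N_F$. Dividing by these factors and by the partition function without instantons, we are left with
\begin{equation}
\mathcal A=\Big\langle\prod_i\det Y(p_i)\prod_j\det Y^\dagger(p'_j)\Big\rangle .
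\end{equation}

Write each determinant as a Grassmann integral, with exponent $\bar\psi_i^aY^{ab}(p_i)\psi_i^b$ for an instanton and $\bar\zeta_j^b\,\overline{Y^{ab}(p'_j)}\,\zeta_j^a$ for an antiinstanton. The exponent is linear in $\xi$, so the average is exact. With $G_{ij}=G(p_i,p'_j)$, it produces
\begin{equation}\label{quartic}
\exp\sum_{ij}G_{ij}\,\bar\psi_i^a\psi_i^b\,\bar\zeta_j^b\zeta_j^a
=\exp\Big[-\sum_{ij}G_{ij}\,(\bar\psi_i^a\zeta_j^a)(\bar\zeta_j^b\psi_i^b)\Big].
\end{equation}
Since $G_{ij}>0$, we can introduce independent centered complex Gaussian variables $T_{ij}$ with
\begin{equation}
\mathbb E\,|T_{ij}|^2=G_{ij},\qquad\mathbb E\,T_{ij}^2=0 .
\end{equation}
The right side of \eqref{quartic} is then $\mathbb E\exp\sum_{ij}(iT_{ij}\bar\psi_i^a\zeta_j^a+i\bar T_{ij}\bar\zeta_j^b\psi_i^b)$. The Grassmann integral is now Gaussian, and we obtain
\begin{equation}\label{general}
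\mathcal A=\mathbb E\,\det\begin{pmatrix}\text{diag}_i\,Y_{cl}(p_i)&iT\otimes1\\ iT^\dagger\otimes1&\text{diag}_j\,Y_{cl}^\dagger(p'_j)\end{pmatrix}
\end{equation}
for any $M(x)$ and any of the backgrounds. For constant masses $M=\text{diag}(m_a)$, $m_a\geq0$, this reads
\begin{equation}\label{dirac}
\mathcal A=\mathbb E\prod_{a=1}^{N_F}\det(\mathcal D+m_a),\qquad
\mathcal D=\begin{pmatrix}0&iT\\ iT^\dagger&0\end{pmatrix}.
\end{equation}
\emph{The bulk amplitude of any set of D-instantons is the average determinant of a Dirac operator with one state per instanton and flavor.} The algebra is the bosonization of chiral random matrices and instanton ensembles \cite{RMT,Fyodorov,Kacir}, read backwards. What is new is that the auxiliary field of that construction is the physical bulk field, so that the bulk fixes the ensemble.

The operator $\mathcal D$ is antihermitian and anticommutes with $\gamma_5=\text{diag}(1_{N_+},-1_{N_-})$. All the variances are positive, so $T$ has maximal rank with probability one. Therefore \emph{$\mathcal D$ has exactly $|Q|$ zero modes, all of chirality $\text{sign}\,Q$.} The other eigenvalues are $\pm i\lambda_n$, where the $\lambda_n$ are the singular values of $T$, and
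\begin{equation}
\det(\mathcal D+m)=m^{|Q|}\prod_n(m^2+\lambda_n^2).
\end{equation}

This spectrum does not depend on our choice of auxiliary variables. The coefficients of $\mathcal A$ as a polynomial in the $m_a$ are averages of products of $N_F$ elementary symmetric polynomials in the $\lambda_n^2$. Letting $N_F$ vary, we get all the moments of the symmetrized joint distribution of the $\lambda_n^2$. The sum $\sum_n\lambda_n^2=\sum_{ij}|T_{ij}|^2$ has a finite exponential moment, and a distribution with a finite exponential moment is determined by its moments. Hence \emph{every ensemble of $N_+\times N_-$ hopping matrices that reproduces the bulk amplitudes for all $N_F$ has the same distribution of eigenvalues.}

We can now compare with QCD. Describe the color orientation of each instanton by an $N_c\times2$ matrix $U$ with orthonormal columns. At large separation the overlap of two zero modes is \cite{SV,Review}
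\begin{equation}\label{overlap}
T_{ij}^{QCD}=\frac{2\rho_i\rho'_j}{R_{ij}^3}\,\text{Tr}\big(\hat R_{ij}\,U_i^\dagger U'_j\big),
\end{equation}
where $\hat R_{ij}$ is the $2\times2$ unitary matrix associated with the direction of the separation. Take the orientations independent and uniform, and first fix those of the instantons. As $N_c\to\infty$ their $2N_+$ columns become orthonormal. The components of $\sqrt{N_c}\,U'_j$ along these columns tend, with all their moments, to independent unit complex Gaussians, and different $j$ are independent. So the overlaps \eqref{overlap} become independent Gaussians with
\begin{equation}\label{match}
\mathbb E\,|T_{ij}^{QCD}|^2=\frac{8\rho_i^2\rho_j'^2}{N_cR_{ij}^6}.
\end{equation}
In \eqref{prop}, $\sinh\tau\to R^2/2\rho\rho'$ at large $R$, and $G$ tends to exactly this value. No parameter has been adjusted, since $\mathcal N$ was fixed by the free quark loop. Thus, at leading order in $1/N_c$ and $\rho/R$, the bulk reproduces the joint distribution of the whole hopping matrix. The $1/r^3$ tail of \cite{Bechi} appears as the root mean square of $T$. At distances of order $\rho$ the QCD overlap depends on the ansatz for the gauge field, and we claim no agreement there.

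We next restore the fluctuations of $A$, with arbitrary $g_5$ and $g_0$, using the lattice. Let $W$ be the full integral over $A$ and $Y$ with the vertices inserted. The points are now allowed to coincide. Take first $\theta=0$ and $M=\text{diag}(m_a)$.

At fixed $A$ the field $Y$ is Gaussian, with covariance $G=K[A]^{-1}$ and mean $\mu_v[A]M$. Here $\mu_v$ is a sum over walks from $v$ to the boundary. By \eqref{walks}, $G_{ij}$, $\mu_i$ and $\bar\mu_j$ are of positive type. So is the Gaussian integral without insertions,
\begin{equation}
Z_0[A]\propto(\det K[A])^{-N_F^2}\exp\Big(\beta[A]\sum_am_a^2\Big),
\end{equation}
where $\beta$ is a sum over walks from the boundary to the boundary, and the omitted factor is positive and independent of $A$.

By \eqref{quartic}, $\mathcal A$ is a polynomial in $G_{ij}$, $\mu_i$ and $\bar\mu_j$, the same polynomial whether these numbers are positive or complex. We can therefore read its coefficients from \eqref{general}. The determinant of flavor $a$, expanded in principal minors, is
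\begin{equation}\label{minors}
\sum_{|I|=|J|}m_a^{N_++N_--2|I|}\prod_{i\notin I}\mu_i\prod_{j\notin J}\bar\mu_j\;|\det T_{IJ}|^2 ,
\end{equation}
where $I$ is a set of instantons and $J$ a set of antiinstantons. The product over flavors of the $\det T_{I_aJ_a}$ is a nonzero polynomial $\sum_\gamma b_\gamma T^\gamma$, in multi-index notation. Different monomials are orthogonal in the Gaussian measure, so
\begin{equation}
\mathbb E\,\Big|\sum_\gamma b_\gamma T^\gamma\Big|^2=\sum_\gamma|b_\gamma|^2\,\gamma!\,G^\gamma .
\end{equation}
All the coefficients of $\mathcal A$ are thus non-negative. The lowest power of $m_a$ in \eqref{minors} is $|Q|$, and the monomial $\prod_am_a^{|Q|}$ does occur. It follows that $Z_0\mathcal A/\prod_am_a^{|Q|}$ is of positive type and nonzero, also when some masses vanish. We can apply property (b).

For a general constant mass matrix, write $M=U_L\,\text{diag}(m_a)\,U_R^\dagger$ and change variables to $U_L^\dagger YU_R$. Each vertex acquires a phase. With $\bar\theta=\theta+\arg\det M$, the result is
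\begin{equation}\label{index}
W=e^{iQ\bar\theta}\,w(m_1^2,\dots,m_{N_F}^2)\prod_am_a^{|Q|},\qquad w>0\ \text{ for all }m_a\ge0 ,
\end{equation}
with $w$ continuous. The dependence on $\bar\theta$ is the integrated Axial Anomaly, and follows from symmetry alone. The strict positivity of $w$ says more. \emph{At any strength of the coupling $C_3\wedge\text{Tr}(F_L-F_R)$, every configuration has exactly $|Q|$ zero modes per flavor, counted by the power of the mass, and a non-negative weight at $\bar\theta=0$.}

\section{Topological charge screening}\label{screening}

By \eqref{index}, a massless flavor forces the total charge to vanish. This does not imply screening. An ideal gas conditioned on $Q=0$ still has fluctuations proportional to the volume in any small part of the box. We need to control the charge locally.

Set $\theta=0$ and $M=\text{diag}(m_a)$ with $m_a\ge0$. Allow D-instantons on $r$ interior layers, labeled by $l$, so that there are $r$ possible sizes. A site $v=(x,l)$ holds $n_v^+$ instantons and $n_v^-$ antiinstantons, each number being at most $n_{max}$. Its weight is $\kappa_{l,n_v^+}\kappa_{l,n_v^-}$, with arbitrary $\kappa_{l,n}\geq0$ and $\kappa_{l,0}=1$. An example is the truncated ideal gas, $\kappa_{l,n}=\kappa_l^n/n!$. The limit $n_{max}$ plays the role of the repulsive core of instanton models \cite{SV}. Without it the ideal gas would diverge for $N_F\ge3$.

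With $P_l(s)=\sum_n\kappa_{l,n}s^n$, the partition function is
\begin{equation}\label{gas}
Z=\sum_{\{n^\pm\}}W\prod_v\kappa_{l,n_v^+}\kappa_{l,n_v^-}
=\int d\nu(A)\,dY\,e^{-S_Y}\prod_v|P_l(\det Y_v)|^2 .
\end{equation}
The first form is a probability distribution for the D-instantons, by \eqref{index}. The second is one for the fields. We use both. Define
\begin{equation}
q_x=\sum_l(n^+_{x,l}-n^-_{x,l}),\qquad
\bar n=\sum_l\langle n^+_{x,l}+n^-_{x,l}\rangle,\qquad
\chi(k)=\sum_xe^{-ik\cdot x}\langle q_xq_0\rangle .
\end{equation}
Exchanging instantons and antiinstantons conjugates $W$, which is real, so $\langle q_x\rangle=0$. Since $\theta$ enters only through $e^{iQ\theta}$, the topological susceptibility of the boundary theory is $\chi_t=\chi(0)/\epsilon^4$.

We first integrate out $Y$ on the layers that carry no D-instantons, and absorb the positive determinant in $d\nu$. Let $Y_{a,v}\in\mathbb C^{N_F}$ be row $a$ of $Y_v$. The remaining action is $\sum_aS_a$, with
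\begin{equation}\label{reduced}
S_a=\sum_{vv'}C_{vv'}\,Y_{a,v}^\dagger Y_{a,v'}-2m_a\,\text{Re}\sum_v\bar j_vY_v^{aa}+m_a^2s_0 .
\end{equation}
Here $C$, $j$ and $s_0$ depend on $A$. The quantity $d_v\delta_{vv'}-C_{vv'}$ is the sum over walks from $v$ to $v'$ whose intermediate sites, if any, lie in the eliminated layers. Likewise $j_v$ is the sum over such walks from $v$ to the boundary. Both are of positive type. If $C^0$ is the value of $C$ at $A=0$, property (a) gives
\begin{equation}\label{dia}
C_{vv}\ge C^0_{vv},\qquad|C_{vv'}|\le-C^0_{vv'}\quad(v\ne v'),\qquad|j_v|\le\sum_{v'}C^0_{vv'} .
\end{equation}
In the last inequality we used that $Y=M$ minimizes the action at $A=0$.

The matrix $C^0$ is the inverse of the free propagator $G$ restricted to the $r$ layers. Its Fourier transform $\hat C(k)$ is a real positive definite $r\times r$ matrix. Let $\omega(k)$ be the smallest number such that
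\begin{equation}\label{omega}
\hat C(k)\le\big(1+\omega(k)\big)\,\hat C(0).
\end{equation}
For a single size, $\omega(k)=\hat G(0)/\hat G(k)-1$.

In general $\omega$ is controlled by the mass $M_1$ of the lightest scalar meson of the model without instantons. Indeed the free kernel is $\hat K(k)=\hat K(0)+\hat k^2E$, where $E$ is diagonal and positive and $\hat k^2=\sum_\mu(4/\epsilon^2)\sin^2(k_\mu\epsilon/2)$. By definition $M_1^2$ is the lowest eigenvalue of $E^{-1}\hat K(0)$, so $\hat K(k)\le(1+\hat k^2/M_1^2)\hat K(0)$. Inverting, restricting to the $r$ layers and inverting again, we get
\begin{equation}\label{gap}
0\le\omega(k)\le\hat k^2/M_1^2 .
\end{equation}

Two more quantities will appear:
\begin{equation}
\sigma_a=\frac{2m_a}{|\Lambda|}\,\text{Re}\sum_v\langle\bar j_vY_v^{aa}\rangle,\qquad
\chi_0=-\sum_l\Big\langle\partial_\vartheta^2\log\big|P_l(e^{i\vartheta}\det Y_{x,l})\big|^2\Big\rangle_{\vartheta=0}.
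\end{equation}
For ideal gas weights, $P_l=e^{\kappa_ls}$, one has $\chi_0=\bar n$. So $\chi_0$ plays the role of the susceptibility without quarks. The bound on $\chi(k)$ follows in three steps.

The first step is an inequality of Bogoliubov type \cite{Mermin}. For real $h_x$, the average of $\exp(i\eta\sum_xh_xq_x)$ is obtained by replacing $\det Y_v$ with $e^{i\eta h_x}\det Y_v$ in \eqref{gas}. Choose real numbers with $t_0+\sum_at_a=1$, and change variables by
\begin{equation}
Y_{a,v}\to e^{-i\eta t_ah_x}\,Y_{a,v}.
\end{equation}
This leaves the phase $e^{i\eta t_0h_x}$ inside $P_l$ and moves the rest into the action. The new integrand $I_\eta$ is non-negative, and at $\eta=0$
\begin{equation}
-\Big\langle\Big(\sum_xh_xq_x\Big)^2\Big\rangle=\partial_\eta^2\log\int I_\eta
=\text{Var}\,(\partial_\eta\log I_\eta)+\langle\partial_\eta^2\log I_\eta\rangle .
\end{equation}
The zeros of $P_l$ cause no difficulty. They occupy a set of measure zero, and $I_\eta=|\Psi_\eta|^2$ with $\Psi_\eta$ smooth, so $(\partial_\eta I_\eta)^2/I_\eta\le4|\partial_\eta\Psi_\eta|^2$ is integrable. Dropping the variance and using translation invariance,
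\begin{align}
\Big\langle\Big(\sum_xh_xq_x\Big)^2\Big\rangle\le{}&\Big(t_0^2\chi_0+\sum_at_a^2\sigma_a\Big)\sum_xh_x^2\nonumber\\
&-\sum_at_a^2\sum_{vv'}(h_x-h_{x'})^2\,\text{Re}\,\langle C_{vv'}Y_{a,v}^\dagger Y_{a,v'}\rangle .\label{step1}
\end{align}

The second step removes the gauge field. Fix $a$ and let $y_l^2=\langle Y_{a,v}^\dagger Y_{a,v}\rangle$, which does not depend on $x$. By \eqref{dia} and the Cauchy-Schwarz inequality,
\begin{equation}\label{step2}
\text{Re}\,\langle C_{vv'}Y_{a,v}^\dagger Y_{a,v'}\rangle\ge C^0_{vv'}\,y_ly_{l'}
\end{equation}
for all $v$ and $v'$, equal or not. Take $h_x=\cos k\cdot x$. The left side of \eqref{step1} is $\chi(k)\sum_xh_x^2$. By \eqref{step2} and \eqref{omega}, the coefficient of $t_a^2$ in its second line is at most
\begin{equation}\label{stiff}
2\,y^T\big[\hat C(k)-\hat C(0)\big]y\,\sum_xh_x^2\le2\,\omega(k)\,y^T\hat C(0)y\,\sum_xh_x^2 .
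\end{equation}

The third step bounds $y$ by the density. Rescale row $a$ by a common real factor on all the sites. The integral does not change. The Jacobian has degree $2rN_F|\Lambda|$, and each vertex is linear in that row or in its conjugate. Differentiating with respect to the factor gives the exact sum rule
\begin{equation}
\frac{2}{|\Lambda|}\sum_{vv'}\langle C_{vv'}Y_{a,v}^\dagger Y_{a,v'}\rangle=\bar n+2rN_F+\sigma_a .
\end{equation}
Together with \eqref{step2}, it implies
\begin{equation}\label{step3}
2\,y^T\hat C(0)y\le\bar n+2rN_F+\sigma_a .
\end{equation}

Combining \eqref{step1}, \eqref{stiff} and \eqref{step3}, we have $\chi(k)\le t_0^2\chi_0+\sum_at_a^2B_a(k)$, where
\begin{equation}
B_a(k)=(\bar n+2rN_F+\sigma_a)\,\omega(k)+\sigma_a .
\end{equation}
Setting one of the $t$'s equal to one and the others to zero shows that $\chi_0$ and the $B_a$ are non-negative, and in particular $\sigma_a=B_a(0)\ge0$. Minimizing over the $t$'s gives our result. \emph{For every volume, all couplings $g_5$ and $g_0$, all weights $\kappa_{l,n}$, all masses $m_a\geq0$ and all momenta,}
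\begin{equation}\label{main}
\frac1{\chi(k)}\ \ge\ \frac1{\chi_0}+\sum_{a=1}^{N_F}\frac{1}{(\bar n+2rN_F+\sigma_a)\,\omega(k)+\sigma_a}\,.
\end{equation}
If a denominator on the right vanishes, the statement is $\chi(k)=0$.

Consider first $k=0$. Let $b=\sum_{ll'}\hat C_{ll'}(0)$, which does not depend on the volume. The last inequality in \eqref{dia} and Cauchy-Schwarz give
\begin{equation}
\sigma_a\le2m_a\sum_{ll'}\hat C_{ll'}(0)\,y_{l}\le2m_a\sqrt{b\;y^T\hat C(0)y}\,.
\end{equation}
By \eqref{step3}, $\sigma_a^2\le2bm_a^2(\bar n+2rN_F+\sigma_a)$. Therefore
\begin{equation}\label{linear}
\chi(0)\le\sigma_a\le m_a\sqrt{2b\,(\bar n+2rN_F)}+2bm_a^2 .
\end{equation}
Since $\bar n\le2rn_{max}$, the susceptibility vanishes at least linearly with the lightest mass, uniformly in the volume.

The quantity $\sigma_a$ is essentially the quark condensate $\Sigma_a=(\epsilon^4|\Lambda|)^{-1}\partial\log Z/\partial m_a$. Differentiating \eqref{reduced} gives $\sigma_a=\epsilon^4m_a\Sigma_a+2m_a^2\langle s_0\rangle/|\Lambda|$. Now $m_a^2s_0$ is the minimum of the action of row $a$ over the eliminated layers, with $Y=0$ on the others. So $s_0$ lies between zero and the sum of $c_{vv'}$ over the links that reach the boundary, and the last term is a contact term of order $m_a^2$. Eq.~\eqref{main} becomes
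\begin{equation}
\frac1{\chi_t}\ge\frac{\epsilon^4}{\chi_0}+\sum_a\frac1{m_a\Sigma_a+O(m_a^2)} .
\end{equation}
With an equality sign, this is the formula that \cite{DVLS,Csaki} derive at leading order in a vacuum with broken chiral symmetry. As an inequality it holds in every phase of the gas.

Suppose now that $N_0\ge1$ flavors are massless. Their $\sigma_a$ vanish, and \eqref{main} and \eqref{gap} give
\begin{equation}\label{debye}
\chi(k)\le\frac{\chi_0\,\hat k^2}{\hat k^2+m_D^2},\qquad
m_D^2=\frac{N_0\,\chi_0\,M_1^2}{\bar n+2rN_F}.
\end{equation}
The Debye form of the correlator, with a squared mass proportional to $N_0\chi_0$ as in the Witten-Veneziano formula, is thus an upper bound on the exact one.

Let $\Omega$ be any subset of $\Lambda$, $Q_\Omega=\sum_{x\in\Omega}q_x$, and $|\partial\Omega|$ the number of links that leave $\Omega$. If $\hat1_\Omega$ is the Fourier transform of the indicator function, then $\langle Q_\Omega^2\rangle=|\Lambda|^{-1}\sum_k\chi(k)|\hat1_\Omega(k)|^2$ and $|\Lambda|^{-1}\sum_k\hat k^2|\hat1_\Omega(k)|^2=|\partial\Omega|/\epsilon^2$. Using $\chi(k)\le\chi_0\hat k^2/m_D^2$, we find
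\begin{equation}\label{area}
\langle Q_\Omega^2\rangle\le\frac{\bar n+2rN_F}{N_0\,\epsilon^2M_1^2}\;|\partial\Omega| .
\end{equation}
\emph{One massless flavor screens the topological charge completely, at every density.} This is the surface law observed in the ensemble of \cite{SV}. The proof does not require the gas to consist of the neutral molecules considered in \cite{Bechi}.

Finally, a solvable case shows that \eqref{main} is close to optimal. Take $N_F=r=1$, $A=0$ and $P=e^{\kappa s}$. All the integrals converge, so the proof applies, and they are Gaussian:
\begin{equation}
\log\big\langle e^{i\sum_x\vartheta_xq_x}\big\rangle=\kappa^2\sum_{xx'}G_{xx'}\big(e^{i(\vartheta_x-\vartheta_{x'})}-1\big)+2\kappa m\sum_x(\cos\vartheta_x-1).
\end{equation}
With $m_*=\langle Y\rangle=m+\kappa\hat G(0)$, one finds
\begin{equation}
\chi(k)=2\kappa\big(m_*-\kappa\hat G(k)\big),\qquad
\chi_0=\bar n=2\kappa m_*,\qquad
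\sigma=\frac{2mm_*}{\hat G(0)} .
\end{equation}
These satisfy $1/\chi(k)=1/\chi_0+1/[(\bar n+\sigma)\omega(k)+\sigma]$ identically. Hence in this case \eqref{main} is an equality at $k=0$. At other momenta it loses only the term $2rN_F$, which is negligible when $\bar n$ is large.

\section{Conclusions}

Gauge invariance forces a D-instanton to carry charged fields, and the simplest choice is the determinant of the scalar dual to $\bar qq$. With this vertex the bulk contains a Dirac operator for any number of instantons, with the correct index and the large-$N_c$ hopping amplitudes of QCD at long distance. The same vertex gives the inequality \eqref{main} and the surface law \eqref{area}.

These are statements about the five-dimensional model. Its metric and dilaton are fixed, its action is quadratic in $X$, the non-singlet gauge fields do not fluctuate, and the fugacities are free parameters. The Dirac operator \eqref{dirac} refers to the limit $g_5\to0$. The results at finite $g_5$ and those on screening are uniform in the volume but keep the lattice spacing finite, as a core size. We have bounded the charge correlator from above and have not proved that it has an $\eta'$ pole. A matching lower bound for several flavors, and the inclusion of the non-singlet gauge fields, remain open.

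\end{document}
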